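\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\CCC}{\mathcal C}
\newcommand{\FFF}{\mathcal F}
\newcommand{\III}{\mathcal I}
\newcommand{\NNN}{\mathcal N}
\newcommand{\OOO}{\mathcal O}
\newcommand{\VVV}{\mathcal V}
\newcommand{\ZZZ}{\mathcal Z}
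\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{Asymptotic efficiency under noise and asynchronicity\\ beyond Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convolution theorem is proved for functionals of the covolatility of a continuous
semimartingale that is observed asynchronously and with noise. The covolatility needs no
regularity in time and may depend on the past of the signal and on hidden factors, so that
leverage and rough volatility are covered. The noise may have any density with finite Fisher
information. If it has four moments, a single estimator attains the bound for the quadratic
covariation throughout the model. For diffusions with state-dependent coefficients, local
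asymptotic mixed normality follows, which confirms a conjecture of Gloter and Jacod at fixed
noise level.
\end{abstract}

\section{Introduction}
We consider the question of how accurately the quadratic covariation of a continuous
semimartingale can be estimated from about $n$ noisy, asynchronous observations on a fixed
time interval. The optimal rate is $n^{-1/4}$. Central limit theorems at this rate are available
in very general models, whereas the optimal asymptotic covariance has been identified only
for Gaussian signals and Gaussian noise.

The first such result is the local asymptotic normality (LAN) proved by \citet{GJa} for a
parametric Gaussian martingale. \citet{Reiss} obtained the one-dimensional semi-parametric
bound, \citet{BHMR} a multivariate Cram\'er--Rao bound, and \citet{Ogihara} LAN for two
asynchronously observed components with constant coefficients. The work closest to ours is
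\citet{Holtz}. His Theorem~2.13 is a multivariate convolution theorem under asynchronicity. It
requires a deterministic covolatility of Sobolev regularity $\beta>1/2$, sampling densities of
H\"older regularity above $\beta$, and Gaussian noise. An extension to conditionally Gaussian
signals is indicated there in a remark.

These results exclude a volatility that depends on the signal or is correlated with it.
\citet{GJb} conjectured that their estimators remain optimal for general diffusions, and
\citet{Ogihara} made the corresponding conjecture under asynchronicity, leaving the local
asymptotic mixed normality (LAMN) property open. \citet{AB} call their estimators
quasi-efficient for the same reason and record the conjecture that the Gaussian bound keeps its
form for semimartingales, referring to \citet[Remark~3.1]{JM}. Without noise, lower bounds of
this kind are known, see \citet{Gobet}, \citet{GG} and \citet{CDG}. We are not aware of a
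counterpart under noise.

The present paper removes the Gaussianity of the signal, the Gaussianity of the noise and the
smoothness in time of both the covolatility and the sampling densities.
Theorem~\ref{ThmConv} is the resulting convolution theorem. Its covariance is the Gaussian one,
evaluated along the path, with each noise variance replaced by the inverse Fisher information of
the noise. Theorem~\ref{ThmUpper} shows that the bound is attained, and
Theorem~\ref{ThmLAMN} gives LAMN for diffusions. Jumps of the signal, endogenous sampling,
serially dependent noise and vanishing noise levels are not treated.

The threshold $1/2$ in \citet{Holtz} arises from freezing the covolatility on $m=o(\sqrt n)$
blocks, for which the bound on the Le Cam distance is $n^{1/4}m^{-\beta}$. We do not approximate
the experiment. Instead, the driving Brownian motion is shifted, in a way that depends on the
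data, so that the signal under a local alternative stays within about $n^{-1/2}$ of the original
signal. The remaining gap is absorbed by the noise. The coefficients are frozen only in choosing
the shift. Since the change of measure is exact, it suffices that the freezing error tends to
zero, at whatever speed. Varying the driving noise goes back to \citet{Bismut}, and our change
of variables is a finite-dimensional instance of the anticipating transformations of
\citet{Ramer}.

Section~\ref{SecMain} states the model and the main results. Section~\ref{SecLocal} constructs
the change of measure. Section~\ref{SecEff} deduces the lower bound, defines the estimator and
establishes LAMN. Auxiliary results and the longer proofs are collected in the Appendix.

\section{Methodology and main results}\label{SecMain}
\subsection{Notation}
Throughout, $r=r_n:=n^{-1/4}$, and $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm. Fix
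dimensions $D\ge d$ and some $\alpha\in(0,1/2)$. For $x:[0,1]\to\R^D$ let $[x]_I$ be the
$\alpha$-H\"older semi-norm on an interval $I$, and set
\[\|x\|_{\alpha,t}:=\sup_{s\le t}|x_s|+[x]_{[0,t]},\qquad \|x\|_\alpha:=\|x\|_{\alpha,1},
\qquad [x]:=[x]_{[0,1]}.\]
The closure of the smooth paths under $\|\cdot\|_\alpha$ is a separable Banach space $\CCC$.
The upper left $d\times d$ block of a $D\times D$ matrix $H$ is denoted by $H^o$, and
$d\times d$ matrices are padded with zeros when necessary.

The matrix $\ZZZ$ is defined by $\ZZZ\vc(H)=\vc(H+H^\top)$, $H\in\R^{d\times d}$. For positive
definite $\Sigma,\Xi\in\R^{d\times d}$ put
$\Sigma_\Xi^{1/2}:=\Xi(\Xi^{-1}\Sigma\Xi^{-1})^{1/2}\Xi$ and
\[\III(\Sigma,\Xi):=\tfrac18\big(\Sigma_\Xi^{1/2}\otimes\Sigma+\Sigma\otimes\Sigma_\Xi^{1/2}\big)^{-1},
\qquad C(\omega):=\Sigma+\omega^2\Xi^2.\]
The matrix $\III(\Sigma,\Xi)$ commutes with $\ZZZ$. Diagonalising $\Xi^{-1}\Sigma\Xi^{-1}$ and using
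$\int_\R(a^2+\omega^2)^{-1}(b^2+\omega^2)^{-1}d\omega=\pi/(ab(a+b))$ gives
\begin{equation}\label{Spectral}
\frac1{4\pi}\int_\R C(\omega)^{-1}\otimes C(\omega)^{-1}d\omega=2\,\III(\Sigma,\Xi).
\end{equation}

\subsection{Semi-parametric asynchronous model}
Let $B$ be a $D$-dimensional Brownian motion and $V$ an independent random element of a Polish
space, which carries all exogenous randomness. The state process solves
\begin{equation}\label{SDE}
dX_t=b_t(V,X)\,dt+\Sigma^{1/2}_t(V,X)\,dB_t,\quad t\in[0,1],
\end{equation}
where $X_0$ is a function of $V$. Only the first $d$ coordinates are sampled. The data $Y$ consist of
\begin{equation}\label{Obs}
Y_{i,j}=(X_{t_{i,j}})_j+\eps_{i,j},\quad 1\le i\le n_j,\ 1\le j\le d,
\end{equation}
with deterministic times $t_{i,j}\in(0,1]$ that depend on $n$. Stable convergence always refers to
$\sigma(V,B)$. A functional $a_t(v,x)$, $x\in\CCC$, is called \emph{admissible} if it is bounded,
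jointly Borel measurable and, for some constant $C$,
\begin{equation}\label{Lip}
|a_t(v,x)-a_t(v,x')|\le C\|x-x'\|_{\alpha,t}\quad\text{for all }t,v,x,x'.
\end{equation}
No continuity in $t$ or $v$ is required.

\begin{assumption}[$\Sigma(\alpha,S)$]\label{AssSigma}
The functionals $b$ and $\Sigma$ are admissible, and $\Sigma$ is symmetric with
$S^{-1}I_D\le\Sigma\le SI_D$ for some $S>1$.
\end{assumption}

\begin{assumption}[$f(S)$]\label{AssF}
There are measurable $f_j:[0,1]\to[S^{-1},S]$, $j\le d$, such that
\[\#\{i:t_{i,j}\in I\}=n\int_If_j(t)dt+o(\sqrt n),\]
uniformly over intervals $I\subseteq[0,1]$ of length at most $n^{-1/2}$.
\end{assumption}

\begin{assumption}[$\eps(J)$]\label{AssNoise}
The $\eps_{i,j}$ are mutually independent and independent of $(V,B)$. The variable $\eps_{i,j}$
has a known, absolutely continuous density $q_j$, whose score $\rho_j:=-q_j'/q_j$ satisfies
$J_j:=\int\rho_j^2q_j<\infty$.
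\end{assumption}

These three assumptions are in force from now on. Assumption~\ref{AssF} holds for quantile designs
whose densities are bounded above and below. It also holds almost surely for independent draws
from such densities, so that exogenous random sampling is covered by conditioning.

\begin{definition}\label{DefAlt}
A \emph{local alternative with direction $H$} is a sequence of coefficients $b^n$ and
$\Sigma^n=\Sigma+r_nH^n$, where $b^n,H^n,H$ are admissible, $H^n$ is symmetric, and $b^n\to b$,
$H^n\to H$ uniformly. The corresponding solution of \eqref{SDE} and data \eqref{Obs} are
$X^n$ and $Y^n$. The laws of $Y$ and $Y^n$ are $Q^n_0$ and $Q^n_H$.
\end{definition}

Enlarging $S$ in the proofs, we may assume that $S^{-1}I_D\le\Sigma^n\le SI_D$ for large $n$. The
equations are then uniquely solvable, and $\|X^n-X\|_\alpha\to0$ in probability, cf.
Lemma~\ref{LemSDE}. Functionals written without argument are evaluated at $(V,X)$. The local noise
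level and the (random) information are
\begin{gather*}
\Xi^2(t):=\diag\Big(\frac1{J_jf_j(t)}\Big)_{j\le d},\qquad \III_\Sigma(t):=\III(\Sigma^o_t,\Xi(t)),\\
\langle H,H'\rangle_{\III}:=\int_0^1\vc(H^o_t)^\top\III_\Sigma(t)\ZZZ\vc((H'_t)^o)\,dt,
\qquad \|H\|^2_\III:=\langle H,H\rangle_\III.
\end{gather*}
By $(\Delta_H)$ we denote a process which, given $(V,B)$, is centred Gaussian with covariance
$\langle H,H'\rangle_\III$.

\subsection{Semi-parametric main result}
Let $\mathcal P$ be the space of polynomials in $t$ with symmetric $d\times d$ coefficients. A
measurable target $\psi(\Sigma;V,X)\in\R^{d'}$ is called differentiable if there is a measurable
$\nabla W_t(v,x)\in\R^{d'\times d^2}$, square integrable in $t$, such that
\begin{equation}\label{Target}
r_n^{-1}\big(\psi(\Sigma+r_nH;v,x_n)-\psi(\Sigma;v,x)\big)\to\int_0^1\nabla W_t(v,x)\vc(H_t)\,dt
\end{equation}
whenever $H\in\mathcal P$ and $\|x_n-x\|_\alpha=o(r_n)$. By \eqref{Lip} this holds for
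$\int_0^1W(\Sigma^o_t)dt$ with any continuously differentiable $W$. The quadratic covariation
$\vc(\int_0^1\Sigma^o_tdt)$ has $\nabla W=I_{d^2}$.

As is usual for random targets, cf. \citet{CDG}, estimators $\hat\vartheta_n$ are called
\emph{regular} if, for the alternatives $(b,\Sigma+r_nH)$ with $H\in\mathcal P$,
\begin{equation}\label{Regular}
\Big(r_n^{-1}\big(\hat\vartheta_n(Y^n)-\psi(\Sigma+r_nH;V,X^n)\big),V,X^n\Big)\overset d\to(T,V,X)
\end{equation}
with a limit law that does not depend on $H$.

\begin{theorem}\label{ThmConv}
Grant Assumptions~\ref{AssSigma}--\ref{AssNoise} and let $\hat\vartheta_n$ be regular estimators of a
differentiable target. Then, for some Markov kernel $R$, almost surely
\[\mathcal L(T\,|\,V,X)=\NNN(0,\VVV)\ast R_{V,X},\qquad
\VVV:=\frac14\int_0^1\big(\nabla W\III_\Sigma^{-1}\ZZZ\nabla W^\top\big)(t)\,dt.\]
If $\Sigma$ and $\nabla W$ are deterministic, this remains true when $V$, $X^n$ and $X$ are omitted
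from the convergence in \eqref{Regular} and from the conditioning.
\end{theorem}

Theorem~2.13 of \citet{Holtz} is the case $D=d$, $b=0$, with deterministic $\Sigma\in H^\beta$, noise
$\NNN(0,\eta_j^2)$ and times $F_j^{-1}(i/n_j)$. Indeed, with $n=\min_jn_j$ and $n/n_j\to\nu_j$ one has
$f_j=F_j'/\nu_j$ and $J_j=\eta_j^{-2}$. The bound is sharp in the larger model as well.

\begin{theorem}\label{ThmUpper}
Suppose in addition that the noise is centred with finite fourth moments. There are estimators of
$\vc(\int_0^1\Sigma^o_tdt)$, depending only on $S$, the design and the $q_j$, which for all $b$ and
$\Sigma$ as in Assumption~\ref{AssSigma} are regular with
\[\mathcal L(T\,|\,V,X)=\NNN\Big(0,\frac14\int_0^1\III_\Sigma^{-1}(t)\ZZZ\,dt\Big).\]
\end{theorem}

\begin{example}
Let $d=1$, $t_i=i/n$ and $\Sigma^o=\sigma^2$. The efficient variance for $\int_0^1\sigma_t^2dt$ is
$8J^{-1/2}\int_0^1\sigma_t^3dt$. For noise of variance $\eta^2$ one has $J^{-1/2}\le\eta$, with
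equality only in the Gaussian case. Hence, for a known noise law, the variance
$8\eta\int_0^1\sigma_t^3dt$ of \citet{AB} is optimal if and only if the noise is Gaussian. For
Laplace noise it exceeds the optimum by the factor $\sqrt2$.
\end{example}

\begin{example}
Let $d=1$, $D=2$, $|\varrho|<1$, and let $F$ be Lipschitz and bounded away from $0$ and $\infty$. For
a Hurst index $\mathsf h\in(0,1/2]$ put
\[\Sigma_t=\begin{pmatrix}\sigma_t^2&\varrho\sigma_t\\ \varrho\sigma_t&1\end{pmatrix},\qquad
\sigma_t=F\Big(\int_0^t(t-s)^{\mathsf h-1/2}d(X_s)_2\Big).\]
In terms of the path $x$ of the hidden coordinate, the integral equals
$t^{\mathsf h-1/2}(x_t-x_0)+(\frac12-\mathsf h)\int_0^t(t-s)^{\mathsf h-3/2}(x_t-x_s)ds$. Thus
\eqref{Lip} holds for $\alpha>1/2-\mathsf h$, and rough volatility with leverage is covered for every
$\mathsf h$. Volatility jumps can be added through $V$.
\end{example}

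\begin{remark}
Condition \eqref{Lip} cannot be reduced to measurability and adaptedness. Let $D=d=1$, $b=0$ and
$\Sigma_t=1$ for $t\le1/2$. If the dyadic quadratic variation of $x$ agrees on $[0,1/2]$ with a
polynomial $P$ satisfying $|P(1)-1|\le1/4$, put $\Sigma_t(x)=1-2(P(1)-1)$ for $t>1/2$. Otherwise put
$\Sigma_t(x)=1$. Under $\Sigma+r_nH$, $H\in\mathcal P$, the quadratic variation on $[0,1]$ equals $1$ for
large $n$. So the constant estimator $1$ is regular with $T=0$.
\end{remark}

\subsection{Local asymptotic mixed normality}
With hidden factors the data may contain less information about a given direction than
$\|H\|_\III^2$. For instance, if $d=1$ and $\Sigma_t\equiv V$ has a Lebesgue density, then $\Sigma$ and
$\Sigma+r_n$ are asymptotically indistinguishable. For diffusions no information is lost.

\begin{theorem}\label{ThmLAMN}
Grant the assumptions of Theorem~\ref{ThmUpper}, and let $D=d$, $V=X_0$ and
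$\Sigma_t(v,x)=\Sigma(t,x_t)$. Then, jointly for any finite number of local alternatives,
\begin{equation}\label{LAMN}
\log\frac{dQ^n_H}{dQ^n_0}(Y)\to\Delta_H-\frac12\|H\|^2_\III\quad\text{stably in law}.
\end{equation}
\end{theorem}

Here $dQ^n_H/dQ^n_0$ is the density of the absolutely continuous part. Denote the left-hand side of
\eqref{LAMN} by $l_n(H)$, and consider the statistics $\Delta_{n,H}:=(l_n(H)-l_n(-H))/2$. By joint
stable convergence they are linear in $H$ up to $o_\PP(1)$, they converge stably to $\Delta_H$, and
$l_n(H)=\Delta_{n,H}-\frac12\|H\|_\III^2+o_\PP(1)$. This is the usual LAMN expansion. For
deterministic $\Sigma$ and $H$ it is LAN at every measurable covolatility that is bounded above
and below.

\begin{corollary}\label{CorPar}
Let $O\subseteq\R^d$ and $\Theta\subseteq\R^{d'}$ be open. Let $b(\vartheta,t,x)$,
$\Sigma(\vartheta,t,x)>0$ and $\partial_\vartheta\Sigma(\vartheta,t,x)$ be continuous on
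$\Theta\times[0,1]\times O$ and, on compact subsets, Lipschitz in $x$. Suppose that for every
$\vartheta$ the diffusion started at $x_0\in O$ stays in $O$ up to time $1$. With design and noise as
in Theorem~\ref{ThmUpper}, \eqref{LAMN} holds at every $\vartheta$ for the alternatives
$\vartheta+r_nu_n$, $u_n\to u$, with $H=\sum_au_a\partial_{\vartheta_a}\Sigma$.
\end{corollary}

If the information matrix is almost surely invertible, the efficiency theory of \citet{Jeganathan}
therefore applies. For $d=1$, $t_i=i/n$ and $\NNN(0,\eta^2)$ noise, the information is
$(8\eta)^{-1}\int_0^1(\partial_\vartheta\Sigma)^2\Sigma^{-3/2}(\vartheta,t,X_t)dt$ for scalar
$\vartheta$, as conjectured by \citet{GJb}.

\section{Analysis of local alternatives}\label{SecLocal}
\subsection{Connection between the alternative and the original model}
The laws of $X^n$ and $X$ are in general mutually singular. The next result nevertheless represents
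the alternative by a density, at the price of moving the signal by $o(r_n)$.

\begin{theorem}\label{ThmTransfer}
Let countably many local alternatives be given. On an extension of the probability space there are,
for each of them, random variables $Z_n\ge0$ and $\tilde X^n\in\CCC$ such that
\begin{itemize}
\item[(i)] $\E[Z_nF(V,\tilde X^n,Y)]\le\E[F(V,X^n,Y^n)]$ for all Borel $F\ge0$, and $\E[Z_n]\to1$;
\item[(ii)] $\|\tilde X^n-X\|_\alpha=o_\PP(r_n)$;
\item[(iii)] $\log Z_n\to\Delta_H-\frac12\|H\|_\III^2$ stably, jointly for any finite number of the
alternatives.
\end{itemize}
\end{theorem}

By (i), the two expectations differ by at most $1-\E[Z_n]=o(1)$ whenever $|F|\le1$. By (iii) and
$\E[Z_n]\to1$, the sequence $(Z_n)$ is uniformly integrable.

\subsection{The Gaussian block model}\label{SsecGauss}
The shift is designed in an idealised model for one block. Treating the signal at the ends of a
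block as known is an idea of \citet{GJa}, and local trigonometric bases are central to \citet{Reiss}.

Fix $\lambda\in\N$ and put $P:=\lambda^2$. Let $\phi_0(u):=u$ and
$\phi_p(u):=\sqrt2\sin(p\pi u)/(p\pi)$, $p\ge1$. The derivatives $\phi_p'$ form an orthonormal basis of
$L^2([0,1])$. Let $\theta=(\Sigma,H,\Lambda)$ be a triple of symmetric $D\times D$ matrices with
$\Sigma>0$ and $\Lambda\ge0$. Set $\sigma:=\Sigma^{1/2}$, and let $\dot\sigma$ be the symmetric solution of
$\sigma\dot\sigma+\dot\sigma\sigma=H$, which is the derivative of the square root in direction $H$. For
vectors $\beta_p,\nu_p\in\R^D$, $0\le p\le P$, put $w_p:=\sigma^{-1}\beta_p$ and, for $p\ge1$,
\[\Lambda_p:=\Big(\frac{\lambda}{p\pi}\Big)^2\Lambda,\qquad
z_p:=(I+\Lambda_p\Sigma)^{-1}(\Lambda_p\sigma\beta_p+\nu_p).\]
Define a linear map $g^\theta(\beta,\nu)=(g_p)_{0\le p\le P}$, continuous in $\theta$, by
\begin{equation}\label{Defg}
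g_0:=\sigma^{-1}\dot\sigma\beta_0,\qquad
g_p:=\sigma^{-1}\Big(\dot\sigma\beta_p-\tfrac12(I+\Sigma\Lambda_p)^{-1}H(w_p+z_p)\Big),\quad p\ge1.
\end{equation}
Now let $\mathsf B$ and $\mathsf N$ be independent Brownian motions with covariances $I_D$ and
$\lambda^2\Lambda$. Insert $\beta_p=\int_0^1\phi_p'd\mathsf B$ and $\nu_p=\int_0^1\phi_pd\mathsf N$, and set
\begin{equation}\label{Defxi}
\xi^\theta:=\sum_{p=0}^Pg_p^\top(\beta_p-\sigma\nu_p)+\int_0^1(\dot\sigma\mathsf B)^\top d\mathsf N.
\end{equation}

\begin{lemma}\label{LemGauss}
Let $\theta=(\Sigma,H,\Lambda)$ and $\theta'=(\Sigma,H',\Lambda)$, where $\Lambda$ is $\Xi^{-2}$ padded with
zeros. As $\lambda\to\infty$, locally uniformly in $(\Sigma,\Xi,H,H')$,
\[\lambda^{-1}\cov(\xi^\theta,\xi^{\theta'})\to\vc(H^o)^\top\III(\Sigma^o,\Xi)\ZZZ\vc((H')^o).\]
\end{lemma}
\begin{proof}
The integral in \eqref{Defxi} equals $\sum_{p\ge0}(\dot\sigma\beta_p)^\top\nu_p$. With
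$U_p:=\dot\sigma\beta_p-\sigma g_p$, the terms of index $p\le P$ add up to
\[g_p^\top\beta_p+U_p^\top\nu_p=\tfrac12w_p^\top Hw_p-U_p^\top(w_p-\nu_p).\]
Here $U_0=0$. For $p\ge1$ we have $w_p-z_p=(I+\Lambda_p\Sigma)^{-1}(w_p-\nu_p)$, hence
$U_p^\top(w_p-\nu_p)=\frac12(w_p+z_p)^\top H(w_p-z_p)$. It follows that
\[\xi^\theta=\tfrac12w_0^\top Hw_0+\tfrac12\sum_{p=1}^Pz_p^\top Hz_p+\sum_{p>P}(\dot\sigma\beta_p)^\top\nu_p.\]
The summands are independent, and $\cov(\nu_p)=\Lambda_p$ for $p\ge1$. The first term and the last sum
have variances $\OOO(1)$ and $\OOO(\lambda^2/P)=\OOO(1)$. Moreover,
$\cov(z_p)=(I+\Lambda_p\Sigma)^{-1}\Lambda_p$ is $C(p\pi/\lambda)^{-1}$ padded with zeros, where
$C(\omega)=\Sigma^o+\omega^2\Xi^2$. So $\lambda^{-1}\cov(\xi^\theta,\xi^{\theta'})$ is, up to
$\OOO(\lambda^{-1})$, a Riemann sum for
$\frac1{2\pi}\int_0^\infty\tr(C^{-1}H^oC^{-1}(H')^o)d\omega$. Apply \eqref{Spectral}.
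\end{proof}

\subsection{Construction of the change of measure}\label{SsecConstr}
Fix one local alternative. The construction has three tuning parameters: $\lambda\in\N$, functions
$\chi_j\in C^2_b(\R)$ with $\int\chi_jq_j=0$, which will approximate $\rho_j$, and a truncation level
$A\ge1$. They are kept fixed until the end of Section~\ref{SsecVerTransfer}. Constants $C$ may
depend on all three, whereas constants $C_0$ do not depend on $A$. Neither depends on $n$ or on the block.

Let $m:=\lfloor\sqrt n/\lambda\rfloor$, $\ell:=1/m$, $\tau_k:=k\ell$ and $I_k:=(\tau_k,\tau_{k+1}]$ for
$0\le k<m$. Then $mr^2\to1/\lambda$, $n\ell^2\to\lambda^2$, and a block contains at most $C_0/\ell$
observations. Adjoin independent vectors $\Upsilon_k$, uniform on $[-1,1]^{D(P+1)}$. Let $\FFF_k$ be
generated by $V$, by $B$ and the noise up to time $\tau_k$, and by $\Upsilon_0,\dots,\Upsilon_{k-1}$.
Write $\E_k$ and $\cov_k$ for conditional moments given $\FFF_k$.

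Put $\theta(t):=(\Sigma_t,H_t,\Xi^{-2}(t))$. Let $\theta_k$ be its average over $I_{k-1}$, with
$\theta_0:=(I_D,0,0)$, and let $\sigma_k,\dot\sigma_k$ be the matrices associated with $\theta_k$. If
$k(t)$ is the index of the block containing $t$, Lebesgue's differentiation theorem gives
\begin{equation}\label{Lebesgue}
\theta_{k(t)}\to\theta(t)\quad\text{boundedly and $dt\otimes\PP$-almost everywhere}.
\end{equation}

On block $k$, whose index is often suppressed, put
$B^k(u):=\ell^{-1/2}(B_{\tau_k+u\ell}-B_{\tau_k})$, $\beta_p:=\int_0^1\phi_p'dB^k$ and
$u_{i,j}:=(t_{i,j}-\tau_k)/\ell$. Sums over $i$ run over $t_{i,j}\in I_k$. The vector
$\beta=(\beta_p)_{p\le P}$ is standard normal and independent of
$B^{k,\perp}:=B^k-\sum_{p\le P}\phi_p\beta_p$. For a possible value $y$ of the data, define vectors in
$\R^D$ whose coordinates $j>d$ vanish and whose coordinates $j\le d$ are
\begin{gather*}
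(\nu_p)_j:=\ell^{1/2}\sum_i\phi_p(u_{i,j})\rho_j(\eps_{i,j}),\qquad
(\nu^\chi_p)_j:=\ell^{1/2}\sum_i\phi_p(u_{i,j})\chi_j(\eps_{i,j}),\\
(\hat\nu_p)_j:=\ell^{1/2}\sum_i\phi_p(u_{i,j})\,
\chi_j\big(y_{i,j}-(X_{\tau_k}+\ell^{1/2}\sigma_kB^k(u_{i,j}))_j\big).
\end{gather*}
For $U:[0,1]\to\R^D$ let $N(U):=\ell^{1/2}\sum_{j\le d}\sum_iU_j(u_{i,j})\rho_j(\eps_{i,j})$. Let
$\pi_A(x):=A\tanh(x/A)$ act coordinatewise.

The path $\tilde X=\tilde X(y)$ starts at $X_0$ and is built block by block. Given $\tilde X$ on
$[0,\tau_k]$, set
\begin{equation}\label{Shift}
\begin{gathered}
e_k:=\frac{\tilde X_{\tau_k}-X_{\tau_k}}{r\ell^{1/2}},\qquad \hat g:=g^{\theta_k}(\beta,\hat\nu),\qquad
g:=\pi_A(\hat g)+\frac{\Upsilon_k}A,\\
s:=g+(S^{-1/2}e_k,0,\dots,0),\qquad \tilde B^k:=B^k-r\sum_{p\le P}\phi_ps_p.
\end{gathered}
\end{equation}
Continue $\tilde X$ over $I_k$ by applying the Borel solution map of the equation with coefficients
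$(b^n,\Sigma^n)$, cf. Lemma~\ref{LemSDE}, to the rescaled driving path $\tilde B^k$. The term in $e_k$
pulls $\tilde X$ back towards $X$.

The vector $g$ anticipates both $B$ and the noise. The role of $\Upsilon_k$ is to reduce all estimates to
deterministic values of $g$. Given all other variables up to time $\tau_{k+1}$, the vector $g$ has a
bounded density supported in $\Gamma_A:=[-A-1,A+1]^{D(P+1)}$. Consequently
\begin{equation}\label{Jitter}
\E[F(g)]\le C\int_{\Gamma_A}\E[F(\gamma)]\,d\gamma
\end{equation}
for every measurable random field $F\ge0$ built from those other variables. This holds for fixed $y$
and also for $y=Y$.

Fix $V$, $y$, the $\Upsilon$'s, the earlier blocks of $B$, and $B^{k,\perp}$. Then $g$ is a $C^1$ function of
$\beta$ with $|\partial_\beta g|\le C_0$, and $e_k$ is constant. For large $n$ the map
$\beta\mapsto\beta-rs$ is therefore a diffeomorphism. Its Jacobian with respect to the standard normal law is
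\[G_k(y):=\exp\big(rs^\top\beta-\tfrac12r^2|s|^2\big)\det(I-r\partial_\beta g).\]
Change variables in the blocks $m-1,\dots,0$, in this order. This shows that for every $y$ the pair
$(V,\tilde X(y))$ has, under $\prod_kG_k(y)\cdot\PP$, the law of $(V,X^n)$. Let $q^k(y-x)$ be the product of the
factors $q_j(y_{i,j}-(x_{t_{i,j}})_j)$ over block $k$. Then, for $F\ge0$,
\[\E[F(V,X^n,Y^n)]=\E\int F(V,\tilde X(y),y)\prod_kG_k(y)\,q^k(y-\tilde X(y))\,dy.\]
Restrict the integral to the set where $\prod_kq^k(y-X)>0$. This gives
\begin{equation}\label{Domination}
\E[F(V,X^n,Y^n)]\ge\E\Big[F(V,\tilde X(Y),Y)\prod_kZ_{nk}\Big],\qquad
Z_{nk}:=G_k(Y)\frac{q^k(Y-\tilde X(Y))}{q^k(Y-X)}.
\end{equation}
From now on $y=Y$, $\tilde X^n:=\tilde X(Y)$ and $Z_n:=\prod_kZ_{nk}$. Note that $e_k$ is
$\FFF_k$-measurable and $Z_{nk}$ is $\FFF_{k+1}$-measurable.

For arrays $(R_k)_{k<m}$ introduce the semi-norm $\|R_k\|_*^2:=\limsup_nm^{-1}\sum_k\E|R_k|^2$. The
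counterpart of \eqref{Defxi} on block $k$ is
\[\xi_k:=\sum_{p\le P}(g^*_p)^\top(\beta_p-\sigma_k\nu_p)+N(\dot\sigma_kB^k),\qquad
g^*:=\pi_A(g^{\theta_k}(\beta,\nu^\chi))+\Upsilon_k/A.\]
The following two propositions are proved in Appendix~\ref{AppCoupling}.

\begin{proposition}\label{PropClose}
For every $\mu<\infty$ one has $r^{-1}\|\tilde X^n-X\|_\alpha\to0$ in $L^\mu$ and
$\max_k\E|e_k|^\mu=\OOO(1)$. Moreover, $\|e_k\|_*\le C_0/A$.
\end{proposition}

In particular, the events $\Omega_k:=\{|e_k|\le r^{-1/4}\}\in\FFF_k$ satisfy $\PP(\bigcap_k\Omega_k)\to1$.

\begin{proposition}\label{PropExpand}
One has $\E_kZ_{nk}\le1$ and $\sum_k\E[\one_{\Omega_k}(1-\E_kZ_{nk})]\to0$. There are
$\FFF_k$-measurable $c_k$ with $|c_k|\le C_0$ such that
\[\big\|\one_{\Omega_k}\big(2r^{-1}(\sqrt{Z_{nk}}-1)-\xi_k+c_k\big)\big\|_*\le C_0/A.\]
\end{proposition}

\subsection{Verification of Theorem~\ref{ThmTransfer}}\label{SsecVerTransfer}
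\begin{proof}
The same tuning parameters and the same $\Upsilon_k$ are used for all alternatives. The variable
$\xi_k$ is a continuous function of $\theta_k$ and of the vector with components
\[\beta,\quad\nu,\quad\nu^\chi,\quad\Upsilon_k,\quad
\Big(\ell^{1/2}\sum_iB^k_{j'}(u_{i,j})\rho_j(\eps_{i,j})\Big)_{j\le d,\,j'\le D},\]
and it grows at most linearly in this vector. The vector is independent of $\FFF_k$. Its squared norm is
uniformly integrable in $(n,k)$, by Lemma~\ref{LemDQM}(a) applied conditionally on $B^k$.

Let $t$ be a Lebesgue point of all $f_j$ and take $k=k(t)$. By Assumption~\ref{AssF},
$\ell\sum_i\delta_{u_{i,j}}\to\lambda^2f_j(t)du$ weakly on $[0,1]$. Apply Lindeberg's theorem
conditionally on $B^k$ and use \eqref{Lebesgue}. Almost everywhere, the conditional law of
$(\xi_k,\beta_0)$ given $\FFF_k$ then converges, together with its second moments, to the law of
$(\xi^{A,\chi}_t,\beta_0)$. Here $\xi_t^{A,\chi}$ is \eqref{Defxi} at the fixed value $\theta=\theta(t)$,
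with $g$ replaced by
\[\pi_A\Big(g^\theta\Big(\beta,\Big(\int_0^1\phi_pd\mathsf N^\chi\Big)_p\Big)\Big)+\Upsilon/A,\]
and the pairs $(\mathsf N_j,\mathsf N^\chi_j)$, $j\le d$, are independent Brownian motions with covariance
$\lambda^2f_j(t)\cov((\rho_j,\chi_j)(\eps_{1,j}))$. The convergence is joint for finitely many directions. The
variable $\xi_t^{A,\chi}$ is unchanged when $(\mathsf B,\mathsf N,\mathsf N^\chi,\Upsilon)$ changes sign, so it
is uncorrelated with $\beta_0$.

Put $\zeta'_k:=r(\xi_k-c_k)$. Since $mr^2\to1/\lambda$ and $mr\ell^{1/2}=\OOO(1)$, dominated convergence in $t$
gives, in probability,
\begin{equation}\label{Three}
\begin{gathered}
\sum_k\cov_k(\zeta_k'(H),\zeta_k'(H'))\to\frac1\lambda\int_0^1\cov\big(\xi_t^{A,\chi}(H),\xi_t^{A,\chi}(H')\big)dt,\\
\sum_k\E_k\big[|\zeta_k'|^2\wedge|\zeta_k'|^3\big]\to0,\qquad
\sum_k\big|\E_k[\zeta_k'(B_{\tau_{k+1}}-B_{\tau_k})]\big|\to0.
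\end{gathered}
\end{equation}
For fixed $\lambda$, we have $\xi_t^{A,\chi}\to\xi^{\theta(t)}$ in $L^2$ as $A\to\infty$ and $\chi_j\to\rho_j$ in
$L^2(q_j)$, uniformly over the range of $\theta(t)$.

For $a\in\N$ choose first $\lambda$, then $\chi$ and then $A$ such that, for the first $a$ alternatives, the
first limit in \eqref{Three} is within $1/a$ of $\langle H,H'\rangle_\III$ and $C_0/A\le1/a$. This is possible by
Lemma~\ref{LemGauss}. Now let $a=a_n\to\infty$ sufficiently slowly. Then (ii) holds by
Proposition~\ref{PropClose}, and \eqref{Three} holds with first limit $\langle H,H'\rangle_\III$. By
Proposition~\ref{PropExpand} the variables $\zeta_k:=2(\sqrt{Z_{nk}}-1)$ satisfy
\[\sum_k\E_k|\zeta_k-\zeta_k'|^2\to0,\qquad\sum_k(1-\E_kZ_{nk})\to0\quad\text{in probability}.\]
Hence \eqref{Three} also holds for $\zeta_k$, and Lemma~\ref{LemCLT} yields
$\sum_k(\zeta_k-\E_k\zeta_k)\to\Delta_H$ stably, jointly in $H$.

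The conditional means are determined by the identity $Z_{nk}=1+\zeta_k+\zeta_k^2/4$, which gives
\[\E_k\zeta_k=-\tfrac14\E_k\zeta_k^2-(1-\E_kZ_{nk}).\]
The Lindeberg condition in \eqref{Three} implies $\max_k\E_k\zeta_k^2\to0$. Therefore
$\sum_k(\E_k\zeta_k)^2=o_\PP(1)(1+\sum_k\E_k\zeta_k^2)$, and so $\sum_k\E_k\zeta_k^2\to\|H\|_\III^2$. The same
condition then gives $\max_k|\zeta_k|\to0$ and $\sum_k\zeta_k^2\to\|H\|_\III^2$ in probability. Thus
\[\log Z_n=\sum_k\zeta_k-\frac14\sum_k\zeta_k^2+o_\PP(1)
=\sum_k(\zeta_k-\E_k\zeta_k)-\frac12\|H\|_\III^2+o_\PP(1),\]
which is (iii). The inequality in (i) is \eqref{Domination}, and it implies $\E[Z_n]\le1$. The limit in law of
$Z_n$ has mean one, so $\E[Z_n]\to1$ by Fatou's lemma.
\end{proof}

\section{Semi-parametric efficiency}\label{SecEff}
\subsection{Verification of Theorem~\ref{ThmConv}}
\begin{proof}
We use the classical argument by analytic continuation, cf. \citet[Section~2.3]{BKRW}, conditionally
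on $(V,X)$. Let $H_1,H_2,\dots$ be a basis of $\mathcal P$ and apply Theorem~\ref{ThmTransfer} to all their
finite rational combinations. Put $T_n:=r^{-1}(\hat\vartheta_n(Y)-\psi(\Sigma;V,X))$ and
$\dot\psi(H):=\int_0^1\nabla W_t\vc(H_t)dt$. By (ii) and \eqref{Target}, applied along almost surely
convergent subsequences,
\[r^{-1}\big(\psi(\Sigma+rH;V,\tilde X^n)-\psi(\Sigma;V,X)\big)\to\dot\psi(H)\quad\text{in probability}.\]
Along a subsequence, $(T_n,V,X)$ and all the $Z_n$ converge jointly in law. Measurable functions of $(V,X)$ may
be included in this convergence, because the law of $(V,X)$ is fixed. Regularity, (i), (iii) and uniform
integrability give, for bounded continuous $F$,
\[\E\big[e^{iu^\top T}F(V,X)\big]
=\E\big[e^{iu^\top(T-\dot\psi(H))+\Delta_H-\|H\|_\III^2/2}F(V,X)\big].\]

Fix $K\in\N$. Let $\Delta:=(\Delta_{H_j})_{j\le K}$, let $\Psi$ have the columns $\dot\psi(H_j)$, and let $M$ be
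the positive definite matrix $(\langle H_j,H_{j'}\rangle_\III)_{j,j'\le K}$. Almost surely, for all rational $u$ and $a$,
\[\E\big[e^{iu^\top T}\,\big|\,V,X\big]
=\E\big[e^{iu^\top(T-\Psi a)+a^\top\Delta-a^\top Ma/2}\,\big|\,V,X\big].\]
Under a regular conditional distribution both sides are continuous in $u$. The right-hand side is entire in
$a\in\mathbb C^K$, since $\Delta$ is conditionally Gaussian. So we may take $a=-iM^{-1}\Psi^\top u$ and obtain
\begin{equation}\label{Factor}
\E\big[e^{iu^\top T}\,\big|\,V,X\big]
=e^{-u^\top\Psi M^{-1}\Psi^\top u/2}\,\E\big[e^{iu^\top(T-\Psi M^{-1}\Delta)}\,\big|\,V,X\big].
\end{equation}

The functional $H\mapsto u^\top\dot\psi(H)$ equals $\langle H,H^*\rangle_\III$, where
$\vc(H^*)=\frac14\III_\Sigma^{-1}\ZZZ\nabla W^\top u$. As $\ZZZ^2=2\ZZZ$, we have
$\|H^*\|_\III^2=u^\top\VVV u$. The number $u^\top\Psi M^{-1}\Psi^\top u$ is the squared norm of the projection of
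$H^*$ onto the span of $H_1,\dots,H_K$. Polynomials are dense in $L^2$, so it tends to $u^\top\VVV u$ as
$K\to\infty$. By L\'evy's continuity theorem the last factor in \eqref{Factor} converges to the characteristic
function of a law $R_{V,X}$.

If $\Sigma$ and $\nabla W$ are deterministic, so are $\Psi$ and $M$, and the argument applies with $F\equiv1$.
\end{proof}

\subsection{Estimation}\label{SsecEst}
In this subsection the noise is centred with finite fourth moments. Condition \eqref{Lip} is not needed. We let
the observed signal be any sequence
\begin{equation}\label{Ito}
X^n_t=X_0+\int_0^tb^n_sds+\int_0^t\sigma^n_sdB_s\in\R^d,
\end{equation}
where $b^n$ and $\sigma^n$ are uniformly bounded, progressively measurable for the filtration of $(V,B)$, and
converge in $dt\otimes\PP$-measure to $b$ and $\sigma$. We assume that $\Sigma^o:=\sigma\sigma^\top$ satisfies
$S^{-1}I_d\le\Sigma^o\le SI_d$.

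The data are first condensed on \emph{bins}, which are dyadic intervals of a common length $h/\sqrt n$. One-step
location estimators bring the noise level down to its Fisher bound.

\begin{lemma}\label{LemBins}
There are $h=h_n\to0$ with $h\ge1/\log n$ and statistics $\bar Y_i\in\R^d$ of the data in the $i$-th bin, both
depending only on the design and the $q_j$, such that uniformly in $i$
\[\bar Y_i=\bar X_i+\bar\eps_i+\OOO_{L^2}(n^{-2/3}).\]
Each $(\bar X_i)_j$ is the average of $(X^n)_j$ over a deterministic finite subset of the bin. The $\bar\eps_i$ are
centred functions of the noise in the bin, $\E|\bar\eps_i|^4\le C/(h^2n)$, and
\[v_i:=\cov(\bar\eps_i)=\frac{1}{h\sqrt n}\diag\Big(\frac{1+o(1)}{J_j\bar f_{i,j}}\Big)_{j\le d},\]
where $\bar f_{i,j}$ is the average of $f_j$ over the bin.
\end{lemma}

Next divide $[0,1]$ into $2^{\lfloor(\log_2n)/8\rfloor}$ equal \emph{cells}. Within a cell $I$ number the bins
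$1,\dots,M$ and put $\Delta\bar Y_i:=\bar Y_{i+1}-\bar Y_i$, $1\le i<M$. The pilot estimator $\hat\Sigma_I$ is
\[|I|^{-1}\sum_{|i-i'|\le1}\Delta\bar Y_i\Delta\bar Y_{i'}^\top,\]
computed on the \emph{preceding} cell, with its eigenvalues truncated to $[S^{-1},S]$. On the first cell
$\hat\Sigma_I:=I_d$. This is a pre-averaged Hayashi--Yoshida statistic, cf. \citet{CPV}. Let $\Xi_I$ be the average of
$\Xi$ over $I$.

For symmetric $w\in\R^{d\times d}$ define $H_w$ by $\vc(H_w)=\frac12\III(\Sigma,\Xi)^{-1}\vc(w)$, and set
\[K(u;\Sigma,\Xi):=\frac1{4\pi}\int_\R C(\omega)^{-1}H_wC(\omega)^{-1}\cos(\omega u)\,d\omega.\]
By \eqref{Spectral}, $K(0)=w$. On the cell $I$ use the weights $a_i:=K((|i|-1)_+h;\hat\Sigma_I,\Xi_I)$, which are
linear in $w$. For dyadic $t$ and large $n$ define the symmetric matrix $\hat C_t$ by
\begin{equation}\label{Estimator}
\tr(w\hat C_t)=\sum_{I\subseteq[0,t]}\ \sum_{1\le i,i'<M}\Delta\bar Y_i^\top a_{i-i'}\Delta\bar Y_{i'}
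\quad\text{for all symmetric }w.
\end{equation}
This is a matrix-valued, locally adaptive version of the flat-top realised kernel of \citet{BNHLS}. The flat top
$a_0=a_{\pm1}=w$ removes the bias away from the cell boundaries, however irregular $\sigma^n$ is.

\begin{proposition}\label{PropCLT}
Jointly for dyadic $t$, the vectors $r^{-1}\vc(\hat C_t-\int_0^t\sigma^n_s(\sigma^n_s)^\top ds)$ converge stably to a
process which, given $(V,B)$, is centred Gaussian with independent increments and covariance
$\frac14\int_0^t\III_\Sigma^{-1}(s)\ZZZ\,ds$.
\end{proposition}

Both results are proved in Appendix~\ref{AppEst}. By Lemma~\ref{LemSDE}, the observed coordinates under any local
alternative have the form \eqref{Ito}, and $\|X^n-X\|_\alpha\to0$ in probability. Hence
$\hat\vartheta_n=\vc(\hat C_1)$ proves Theorem~\ref{ThmUpper}.

\subsection{Verification of Theorem~\ref{ThmLAMN} and Corollary~\ref{CorPar}}
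\begin{proof}[Proof of Theorem~\ref{ThmLAMN}]
By Theorem~\ref{ThmTransfer}(i), the likelihood ratio differs from $\E[Z_n|Y]$ by at most $1-\E[Z_n]$ in $L^1$. In
view of (iii) it suffices to show that
\begin{equation}\label{Observable}
\E\big|Z_n-\E[Z_n|Y]\big|\to0.
\end{equation}

\emph{Step 1: if the function $\Sigma$ is known, the covariation can be estimated with error $o_\PP(r)$.}
Split $[0,1]$ into $\lfloor\sqrt n\rfloor$ equal intervals. Let $\hat X_t$ be the vector of sample means of the data
in the interval containing $t$, so that $\sup_t\|\hat X_t-X_t\|_{L^2}\le Cr$. We claim that
\begin{equation}\label{Super}
\tilde C_t:=\int_0^t\Sigma(s,\hat X_s)ds=\int_0^t\Sigma(s,X_s)ds+o_\PP(r).
\end{equation}
Krylov's estimate \citep[Chapter~2]{Krylov} states that
$\E\int_0^1|F(s,X_s)|ds\le C\|F\|_{L^{d+1}}$ for It\^o processes with bounded coefficients and uniformly elliptic
diffusion matrix. Together with Rademacher's theorem it shows that the Lipschitz map $\Sigma(s,\cdot)$ is
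differentiable at $X_s$, $ds\otimes\PP$-almost everywhere. The derivative $G_s$ is bounded and adapted.

The error in replacing $\Sigma(s,\hat X_s)-\Sigma(s,X_s)$ by $G_s(\hat X_s-X_s)$ is $|\hat X_s-X_s|$ times a bounded
factor that tends to zero in measure. The same is true when $G_s$ is then replaced by its average over the
preceding interval. By the Cauchy--Schwarz inequality both errors integrate to $o(r)$ in $L^1$. What remains is a
drift term $\OOO(n^{-1/2})$ and a sum of at most $\sqrt n$ martingale differences of $L^2$-norm $\OOO(n^{-3/4})$. This
proves \eqref{Super}. By Theorem~\ref{ThmTransfer}(i), (ii) and uniform integrability, \eqref{Super} also holds with
$(X^n,Y^n)$ in place of $(X,Y)$.

\emph{Step 2: identification of the limit of $Z_n$.}
Consider the statistic $T_n:=(r^{-1}(\hat C_t-\tilde C_t))_{t\text{ dyadic}}$. By Step~1 and Proposition~\ref{PropCLT},
\[(T_n(Y),X)\overset d\to(T,X),\qquad (T_n(Y^n),X^n)\overset d\to\Big(T+\int_0^\cdot H_sds,X\Big),\]
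where $T$ is the conditionally Gaussian process of that proposition. The shift has squared Cameron--Martin norm
$\|H\|_\III^2$. Hence the second limit law has a density $Z'(T,X)$ with respect to the first, and
$\E[(Z')^2]=\E[\exp\|H\|_\III^2]<\infty$.

Along any subsequence on which $(T_n(Y),X,Z_n)$ converges in law to some $(T,X,Z)$, Theorem~\ref{ThmTransfer} gives
$\E[Z|T,X]=Z'$ and $\E[Z^2]=\E[\exp\|H\|_\III^2]$. Thus $Z=Z'$. Regard $X$ as an element of $L^2([0,1],\R^d)$. For
$\delta>0$ choose a bounded continuous $F$ with $\E|Z'-F(T,X)|<\delta$. Since $\hat X\to X$ in this space and $(Z_n)$ is
uniformly integrable, $\E|Z_n-F(T_n(Y),\hat X)|<\delta$ eventually. The variable $F(T_n(Y),\hat X)$ is a function of
$Y$, so the expectation in \eqref{Observable} is eventually below $2\delta$ along the subsequence. This proves
\eqref{Observable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorPar}]
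Given $\delta>0$, choose a compact subset of $O$ whose interior contains the path under $\vartheta$ with probability
above $1-\delta$. Let $\varsigma:\R^d\to[0,1]$ be smooth, equal to one on this set and compactly supported in $O$.
Theorem~\ref{ThmLAMN} applies to the coefficients $\varsigma b$ and $\varsigma\Sigma+(1-\varsigma)I_d$. By
Lemma~\ref{LemSDE} and pathwise uniqueness, the modified and the original process coincide with probability above
$1-\delta$, under $\vartheta$ and, for large $n$, under $\vartheta+r_nu_n$. The corresponding laws of the data are
then $\delta$-close in total variation. Hence the difference of the two likelihood ratios tends to zero in
probability as $n\to\infty$ and then $\delta\to0$. The two informations agree whenever the processes do, and the
claim follows.
\end{proof}

\appendix
\section{Solution maps, quadratic mean differentiability and stable convergence}
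For $\mu>(1/2-\alpha)^{-1}$, progressively measurable $a$ and $t\le1$,
\begin{equation}\label{HolderBDG}
\E\Big\|\int_0^\cdot a\,dB\Big\|_{\alpha,t}^\mu+\E\Big\|\int_0^\cdot a\,ds\Big\|_{\alpha,t}^\mu
\le C\int_0^t\E|a_s|^\mu ds.
\end{equation}
Indeed, we may suppose that $a$ vanishes after $t$. By the Burkholder--Davis--Gundy (BDG) and Jensen inequalities,
an increment of either integral over $[s,s']$ has $\mu$-th moment at most
$C|s'-s|^{\mu/2-1}\int_s^{s'}\E|a|^\mu$. Divide by $|s'-s|^{1+\alpha'\mu}$, where $\alpha+1/\mu<\alpha'<1/2$, integrate over
$s<s'$, and use the Sobolev embedding $W^{\alpha',\mu}\subseteq C^{\alpha'-1/\mu}$.

\begin{lemma}\label{LemSDE}
Under Assumption~\ref{AssSigma}, equation \eqref{SDE} has a pathwise unique solution on any interval
$[\tau,\tau']$, for any $v$ and any initial segment on $[0,\tau]$. It can be chosen as a Borel function of $v$, the
initial segment and the increments of $B$ on $[\tau,\tau']$. For every local alternative and every $\mu<\infty$,
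$\E\|X^n-X\|_\alpha^\mu\to0$.
\end{lemma}
\begin{proof}
The square root is smooth on positive definite matrices, so $\Sigma^{1/2}$ is admissible. By \eqref{HolderBDG} and
\eqref{Lip}, the Picard iterates converge in $L^\mu(\CCC)$, uniformly in the parameters, and they have jointly measurable
versions. Uniqueness follows from Gronwall's lemma. So does the last claim, since
$\E\|X^n-X\|_{\alpha,t}^\mu\le o(1)+C\int_0^t\E\|X^n-X\|_{\alpha,s}^\mu ds$.
\end{proof}

In Section~\ref{SsecConstr}, $X$ and $X^n$ are taken to be the concatenations of these maps over the blocks.

\begin{lemma}\label{LemDQM}
(a) Let $\eta_i$ be independent and centred, with laws from a fixed finite family of square integrable laws. Then the
variables $(\sum_ia_i\eta_i)^2$, $|a|\le1$, are uniformly integrable.

(b) There is a bounded non-decreasing function $\varpi$ with $\varpi(0+)=0$ such that, for every finite product
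$q(e)=\prod_iq_{j(i)}(e_i)$ and every vector $x$,
\[\int\Big|\sqrt{q(e-x)}-\sqrt{q(e)}\Big(1+\frac12\sum_ix_i\rho_{j(i)}(e_i)\Big)\Big|^2de\le|x|^2\varpi(|x|).\]
\end{lemma}
\begin{proof}
(a) Split each $\eta_i$ into a bounded centred part and a centred part of small variance. The first sum has bounded
fourth moment and the second has small $L^2$-norm.

(b) The function $\sqrt{q_j}$ has the weak derivative $-\rho_j\sqrt{q_j}/2\in L^2$. The squared modulus of its unitary Fourier
transform is thus a symmetric probability density with variance $J_j/4$. Let $\eta_i$ be independent with these
densities and $L:=\sum_ix_i\eta_i$. By Plancherel's theorem the integral equals
$\E|e^{-iL}-1+iL|^2\le\E[L^2(L^2\wedge4)]$. Now apply (a) to $L/|x|$.
\end{proof}

The next lemma is a variant of the theorem of \citet{Jacod}. We include the proof because our $\sigma$-fields depend on $n$.

\begin{lemma}\label{LemCLT}
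For each $n$ let $(\tau_k)$ be a partition of $[0,1]$, with mesh tending to zero. Let $\FFF_k$ be increasing
$\sigma$-fields such that $\FFF_k$ contains $\sigma(V,B_s,s\le\tau_k)$ and is independent of
$\Delta_kB:=B_{\tau_{k+1}}-B_{\tau_k}$. Let $\zeta_k$ be square integrable $\FFF_{k+1}$-measurable vectors with
\[\sum_k\cov_k(\zeta_k)\to\VVV,\qquad\sum_k\E_k[|\zeta_k|^2\wedge|\zeta_k|^3]\to0,\qquad
\sum_k|\E_k[\zeta_k\Delta_kB^\top]|\to0\]
in probability, where $\VVV$ is bounded and $\sigma(V,B)$-measurable. Then
$\sum_k(\zeta_k-\E_k\zeta_k)\to\NNN(0,\VVV)$ stably.
\end{lemma}
\begin{proof}
It suffices to show $\E[Fe^{i\sum_k\zeta_k}]\to\E[Fe^{-\VVV/2}]$ for scalar, conditionally centred $\zeta_k$ and integrable
$\sigma(V,B)$-measurable $F$. By predictable stopping we may assume $\sum_k\E_k\zeta_k^2\le\|\VVV\|_\infty+1$ and
$\E_k\zeta_k^2\le1/4$. For a continuous deterministic $a$ put $x_k:=\zeta_k+a(\tau_k)^\top\Delta_kB$. By Taylor's formula,
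$\prod_k\E_ke^{ix_k}$ is bounded away from zero and tends to $\exp(-\VVV/2-\int|a|^2/2)$ in probability. The product
$\prod_k(e^{ix_k}/\E_ke^{ix_k})$ has conditional mean one given $V$. Hence
$\E[Fe^{i\sum_k\zeta_k+\VVV/2}]\to\E[F]$ for $F=F_0(V)\exp(i\int a^\top dB)$ with bounded $F_0$. Such variables span a dense
subspace of $L^1(\sigma(V,B))$, so the convergence holds for all $F$. Replace $F$ by $Fe^{-\VVV/2}$.
\end{proof}

\section{Proofs for the change of measure}\label{AppCoupling}
\begin{proof}[Proof of Proposition~\ref{PropClose}]
It suffices to treat $\mu>\max(8,(1/2-\alpha)^{-1})$. For deterministic $\gamma\in\Gamma_A$, let $X^\gamma$ be the
continuation of $\tilde X|_{[0,\tau_k]}$ over $I_k$ obtained with $\gamma$ in place of $g$ in \eqref{Shift}. Set
\[U^\gamma(u):=r^{-1}\ell^{-1/2}(X^\gamma-X)_{\tau_k+u\ell},\quad u\in[0,1].\]
This field is jointly measurable and involves neither $\Upsilon_k$ nor the noise on $I_k$. Moreover $\tilde X=X^g$ up to
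time $\tau_{k+1}$, so that $e_{k+1}=U^g(1)$. For fixed $\gamma$ the shift is $\FFF_k$-measurable. By the Cameron--Martin
theorem, $U^\gamma$ is therefore an It\^o process with $U^\gamma(0)=e_k$ and
\begin{equation}\label{EqU}
\begin{split}
dU^\gamma={}&\frac{\sigma^n(X^\gamma)-\sigma(X)}r\,dB^k+\frac{\ell^{1/2}}r\big(b^n(X^\gamma)-b(X)\big)du\\
&-\sigma^n(X^\gamma)\Big(\sum_{p\le P}\phi_p'\gamma_p+S^{-1/2}e_k\Big)du.
\end{split}
\end{equation}
Here $\sigma=\Sigma^{1/2}$, $\sigma^n=(\Sigma^n)^{1/2}$, the coefficients are taken at time $\tau_k+u\ell$, and
$\ell^{1/2}/r=\OOO(1)$.

\emph{Step 1: moment bounds.} Let $\delta_k$, $a_k$ and $h_k^\gamma$ be the $L^\mu$-norms of
$r^{-1}\|\tilde X-X\|_{\alpha,\tau_k}$, $e_k$ and $[U^\gamma]$. They are finite, by induction, because the coefficients are
bounded. The variable $D^\gamma:=r^{-1}\|X^\gamma-X\|_{\alpha,\tau_{k+1}}$ satisfies
\begin{equation}\label{Dgamma}
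\|D^\gamma\|_{L^\mu}\le\delta_k+2\ell^{1/2-\alpha}h_k^\gamma,
\end{equation}
and the first integrand in \eqref{EqU} is bounded by $C(1+D^\gamma)$. So \eqref{HolderBDG} gives
$h_k^\gamma\le C(1+\delta_k+a_k+\ell^{1/2-\alpha}h_k^\gamma)$. For large $n$ the last term is absorbed, and
\begin{equation}\label{hbound}
h_k^\gamma\le C(1+\delta_k+a_k).
\end{equation}
By \eqref{Jitter}, the same bound holds for $\|[U^g]\|_{L^\mu}$.

The terms of $U^\gamma(1)$ that contain $e_k$ explicitly are $(I-S^{-1/2}\int_0^1\sigma^n(X^\gamma)du)e_k$. The matrix is
symmetric with spectrum in $[0,1-1/S]$. Thus $|U^\gamma(1)|\le(1-1/S)|e_k|+R^\gamma$, where
$\|R^\gamma\|_{L^\mu}\le C(1+\|D^\gamma\|_{L^\mu})$. Applying \eqref{Jitter} to $R^\gamma$ only, we get for some constant $C_1$
\[a_{k+1}\le(1-1/S)a_k+C_1(1+\delta_k+\ell^{1/2-\alpha}a_k).\]
Two times at distance at most $\ell$ lie in the same or in adjacent blocks. For more distant times the H\"older quotient is at
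most $2\ell^{-\alpha}$ times the supremum norm. Bounding the maximum over the blocks by the $\ell^\mu$-norm and using
\eqref{hbound}, we obtain
\[\delta_{k+1}\le C\ell^{1/2-\alpha-1/\mu}\max_{j\le k}(1+\delta_j+a_j).\]
Since $a_0=\delta_0=0$, induction shows that $a_k\le3C_1S$ and $\delta_k\le1$ for all $k\le m$, once $n$ is large. The last display
then yields $\delta_m\to0$. This proves the first two claims. It also shows that, uniformly in $k$ and $\gamma$,
\begin{equation}\label{Umoments}
\|D^\gamma\|_{L^\mu}\to0,\qquad\big\|\sup\nolimits_u|U^\gamma(u)|\big\|_{L^\mu}\le C.
\end{equation}

\emph{Step 2: linearisation.} Put
\[\bar U^\gamma(u):=\dot\sigma_kB^k(u)-\sigma_k\sum_{p\le P}\phi_p(u)\gamma_p+(I-uS^{-1/2}\sigma_k)e_k.\]
We have $|\Sigma^n(X^\gamma)-\Sigma(X)-rH(X)|\le Cr(D^\gamma+o(1))$ with a deterministic $o(1)$, and the square root is smooth. So the
integrands of $U^\gamma-\bar U^\gamma$ at time $t\in I_k$ are bounded by
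\[C(1+|e_k|)\big(|\theta(t)-\theta_k|+D^\gamma+o(1)\big).\]
Apply Doob's inequality and the Cauchy--Schwarz inequality, then \eqref{Lebesgue} and \eqref{Umoments}, and finally
\eqref{Jitter}. The result is
\begin{equation}\label{Linear}
\big\|\sup\nolimits_u|U^g-\bar U^g|\big\|_*=0,\qquad\|N(U^g-\bar U^g)\|_*=0.
\end{equation}
For the second identity we used that $U^\gamma-\bar U^\gamma$ is independent of the noise on $I_k$ for fixed $\gamma$, so that
$\E N(U^\gamma-\bar U^\gamma)^2\le C\,\E\sup_u|U^\gamma-\bar U^\gamma|^2$.

Finally, $\phi_p(1)=0$ for $p\ge1$ and $\dot\sigma_kB^k(1)=\sigma_k\hat g_0$. Hence
\[\bar U^g(1)=\sigma_k(\hat g_0-g_0)+(I-S^{-1/2}\sigma_k)e_k.\]
From $|x-\pi_A(x)|\le x^2/A$ we get $|\hat g_0-g_0|\le C_0(1+|\beta_0|^2)/A$. With $e_0=0$ and \eqref{Linear} this gives
$\|e_k\|_*\le\|e_{k+1}\|_*\le(1-1/S)\|e_k\|_*+C_0/A$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropExpand}]
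\emph{Step 1: the Gaussian factor.} On $\Omega_k$ we have $r|s|\le Cr^{3/4}$. Therefore, for large $n$ and all values of the
data on $I_k$,
\begin{equation}\label{Gexp}
\begin{gathered}
G_k\le Ce^{|\beta|},\qquad|\sqrt{G_k}-1|\le Cr^{3/4}e^{|\beta|},\\
\big|\sqrt{G_k}-1-\tfrac r2(s^\top\beta-\tr\partial_\beta g)\big|\le Cr^{3/2}e^{|\beta|}.
\end{gathered}
\end{equation}

\emph{Step 2: the noise factor.} Define $R^\gamma$ by
\[\Big(\frac{q^k(Y-X^\gamma)}{q^k(Y-X)}\Big)^{1/2}=1+\frac r2N(U^\gamma)+R^\gamma,\]
and let $M^\gamma:=\int q^k(y-X^\gamma)\one\{q^k(y-X)=0\}dy$, the integral being over the data on $I_k$. The shifts
$x_{i,j}=r\ell^{1/2}U^\gamma_j(u_{i,j})$ satisfy $|x|\le Cr\sup|U^\gamma|$. Lemma~\ref{LemDQM}(b), applied given $\FFF_k$ and $B^k$,
and \eqref{Umoments} yield
\begin{equation}\label{NoiseRem}
\E\big[e^{|\beta|}(|R^\gamma|^2+M^\gamma)\big]
\le Cr^2\,\E\big[e^{|\beta|}\sup|U^\gamma|^2\,\varpi(Cr\sup|U^\gamma|)\big]=o(r^2),
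\end{equation}
uniformly in $k$ and $\gamma$.

The change of variables on block $k$ alone gives $\E_k\int G_k(y)q^k(y-\tilde X(y))dy=1$. Thus
\[1-\E_kZ_{nk}=\E_k\int G_k(y)\,q^k(y-\tilde X(y))\,\one\{q^k(y-X)=0\}\,dy\ge0.\]
Bound $G_k$ by \eqref{Gexp}, use \eqref{Jitter} for each $y$, and integrate over $y$. By \eqref{NoiseRem} we get
$\E[\one_{\Omega_k}(1-\E_kZ_{nk})]=o(r^2)$. As $mr^2\le1$, the first assertion follows.

Next write
\[\sqrt{Z_{nk}}-1=(\sqrt{G_k}-1)+\tfrac r2N(U^g)+\tfrac r2(\sqrt{G_k}-1)N(U^g)+\sqrt{G_k}R^g.\]
By \eqref{Jitter} and \eqref{Umoments}, $\E[e^{2|\beta|}N(U^g)^2]\le C$. By \eqref{Jitter} and \eqref{NoiseRem},
$\E[e^{|\beta|}|R^g|^2]=o(r^2)$. So on $\Omega_k$ the last two terms are $o(r)$ in $L^2$. Together with \eqref{Gexp} and
\eqref{Linear} this shows
\begin{equation}\label{Almost}
\big\|\one_{\Omega_k}\big(2r^{-1}(\sqrt{Z_{nk}}-1)-s^\top\beta-N(\bar U^g)+\tr\partial_\beta g\big)\big\|_*=0.
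\end{equation}

\emph{Step 3: identification of the leading term.} By definition,
\begin{equation}\label{Leading}
\begin{split}
s^\top\beta+N(\bar U^g)-\xi_k={}&\sum_{p\le P}(g_p-g_p^*)^\top(\beta_p-\sigma_k\nu_p)\\
&+S^{-1/2}e_k^\top\beta_0+N\big((I-\phi_0S^{-1/2}\sigma_k)e_k\big).
\end{split}
\end{equation}
The second line has conditional second moment at most $C_0|e_k|^2$. Its semi-norm is thus at most $C_0/A$, by
Proposition~\ref{PropClose}.

For $y=Y$, the argument of $\chi_j$ in $\hat\nu$ is $\eps_{i,j}+\ell^{1/2}E_j(u_{i,j})$, where
\[E(u):=\int_0^u(\sigma(X)-\sigma_k)dB^k+\ell^{1/2}\int_0^ub(X)du'.\]
Doob's inequality and \eqref{Lebesgue} give $\|\sup|E|\|_*=0$. Since $|\hat\nu-\nu^\chi|\le C_0\sup|E|$, it follows that
$\|g-g^*\|_*=0$ and $\|\hat g\|_*\le C_0$. Now $g-g^*$ is bounded, and $|\beta|^2+|\nu|^2$ is uniformly integrable by
Lemma~\ref{LemDQM}(a). So the sum in \eqref{Leading} has semi-norm zero.

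It remains to treat $\tr\partial_\beta g$. The entries of $\partial_\beta\hat g$ are affine functions, with bounded
$\FFF_k$-measurable coefficients, of the sums
\[\ell\sum_i(\phi_p\phi_{p'})(u_{i,j})\,\chi_j'\big(\eps_{i,j}+\ell^{1/2}E_j(u_{i,j})\big).\]
These sums are bounded by $C_0$, and they differ by $\OOO_{L^2}(\ell^{1/2})$ from the constants
$\ell\sum_i(\phi_p\phi_{p'})(u_{i,j})\int\chi_j'q_j$. Hence $\|\tr\partial_\beta\hat g-c_k\|_*=0$ for some $\FFF_k$-measurable $c_k$ with
$|c_k|\le C_0$. Finally, $|1-\pi_A'(x)|\le|x|/A$ gives $|\tr\partial_\beta g-\tr\partial_\beta\hat g|\le C_0|\hat g|/A$. Inserting these
estimates into \eqref{Almost} completes the proof.
\end{proof}

\section{Proofs of estimation results}\label{AppEst}
\begin{proof}[Proof of Lemma~\ref{LemBins}]
The coordinates are treated separately, and $j$ is suppressed. Let $\chi\in C_b^2(\R)$ satisfy $\E\chi(\eps)=0$ and
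$\E\chi'(\eps)=1$. Since $\E\chi'(\eps)=\E[\chi\rho(\eps)]$, we can make $\E\chi(\eps)^2$ arbitrarily close to $1/J$ by approximating
$\rho/J$ in $L^2(q)$, centring and rescaling. For $y\in\R^\kappa$ with mean $\bar y$ put
\[\mathsf T(y):=\bar y+\frac1\kappa\sum_{l=1}^\kappa\chi(y_l-\bar y)-\text{const},\]
with the constant chosen such that $\E\mathsf T(\eps)=0$ for a noise sample $\eps$ of size $\kappa$. Taylor's formula gives
\[\mathsf T(\eps)+\text{const}=\frac1\kappa\sum_l\chi(\eps_l)+\bar\eps\Big(1-\frac1\kappa\sum_l\chi'(\eps_l)\Big)+\OOO(\bar\eps^2).\]
The last two terms are $\OOO_{L^2}(1/\kappa)$. So $\kappa\var\mathsf T(\eps)\to\E\chi(\eps)^2$ as $\kappa\to\infty$.

For deterministic $x\in\R^\kappa$, the difference $\mathsf T(x+\eps)-\bar x-\mathsf T(\eps)$ is bounded by $C\max_l|x_l-\bar x|$. Its mean is
bounded by $C\max_l|x_l-\bar x|^2$, because $\E\chi'(\eps_l-\bar\eps)$ does not depend on $l$ and $\sum_l(x_l-\bar x)=0$.

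Keep $\chi$ and $\kappa$ fixed, and keep $h$ in a fixed interval $[h_0,2h_0]$. Split the observations in a bin into $G$ groups of
$\kappa$ consecutive ones, discarding fewer than $\kappa$. By Assumption~\ref{AssF}, $\kappa G=(1+o(1))h\sqrt n\bar f_i$ uniformly in $i$.
Let $\bar Y_i$, $\bar X_i$ and $\bar\eps_i$ be the averages over the groups of $\mathsf T$ applied to the data, of the mean of the
signal, and of $\mathsf T$ applied to the noise. Then $\var(\bar\eps_i)=\var\mathsf T(\eps)/G$ and
$\E\bar\eps_i^4=(3+o(1))\var(\bar\eps_i)^2$.

The time spans $\delta_1,\dots,\delta_G$ of the groups sum to at most $h/\sqrt n$, and the groups are independent given the signal. Thus
\[\|\bar Y_i-\bar X_i-\bar\eps_i\|_{L^2}\le\frac CG\Big(\Big(\sum_l\delta_l\Big)^{1/2}+\sum_l\delta_l\Big)\le C'n^{-3/4}.\]
The constant $C'$ is the product of a factor depending on the bounds for $b^n$ and $\sigma^n$ and a factor depending on
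$(\chi,\kappa,h_0)$. Now let $h_0\to0$ and $\kappa\var\mathsf T(\eps)\to1/J$ sufficiently slowly with $n$. How slowly depends only on the design
and on $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCLT}]
By the Cram\'er--Wold device it suffices to treat the sum in \eqref{Estimator} over all cells, with $w=w_t$ a deterministic dyadic
step function. In this proof constants do not depend on $h$.

Diagonalising $\Xi^{-1}\Sigma\Xi^{-1}$ shows that the entries of $K$ are bounded linear combinations of convolutions
$e^{-a|\cdot|}\ast e^{-a'|\cdot|}$, with $a,a'$ in a compact subset of $(0,\infty)$. So $K$ is even, $K''$ is Lipschitz, and
$|K|+|K'|+|K''|\le Ce^{-c|u|}$, uniformly in the parameters. The weights on a cell $I$ are measurable with respect to $V$ and
the past of $B$ and the noise at the left end of $I$. Conditional moments refer to this $\sigma$-field.

\emph{Step 1: reduction to a quadratic form.} The increments of $\bar X_i$ and the $\bar\eps_i$ have $L^2$-norm at most
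$Ch^{-1/2}n^{-1/4}$, and $\sum_i|a_i|\le C/h$. Drop the remainders of Lemma~\ref{LemBins} and replace $\bar\eps_1$ and $\bar\eps_M$ by zero.
This changes the statistic of a cell by at most $Ch^{-3}(|I|n^{-5/12}+n^{-1/2})$ in $L^1$, which sums to $o(r)$ over the cells.

We have $\bar X_{i+1}-\bar X_i=\int\Phi_i\,dX^n$, with deterministic diagonal matrices $\Phi_i(t)\ge0$ supported in the bins $i$ and $i+1$.
Moreover $\sum_i\Phi_i\le I_d$, with equality on the bins $2,\dots,M-1$. Put
\begin{gather*}
k(t,s):=\sum_{i,i'}\Phi_i(t)a_{i-i'}\Phi_{i'}(s),\qquad k'_{i'}(t):=\sum_i\Phi_i(t)(a_{i-i'+1}-a_{i-i'}),\\
k''_{ii'}:=2a_{i-i'}-a_{i-i'+1}-a_{i-i'-1}.
\end{gather*}
By summation by parts the statistic of the cell has become
\begin{equation}\label{Quad}
\iint(dX^n_t)^\top k(t,s)\,dX^n_s+2\sum_{1<i<M}\int(dX^n_t)^\top k_i'(t)\bar\eps_i
+\sum_{1<i,i'<M}\bar\eps_i^\top k''_{ii'}\bar\eps_{i'},
\end{equation}
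where the double integral is a finite sum of products of single integrals. With $t_i$ the left end of bin $i$,
\begin{equation}\label{Kbounds}
|k(t,s)|\le Ce^{-c\sqrt n|t-s|},\quad|k'_i(t)|\le Che^{-c\sqrt n|t-t_i|},\quad|k''_{ii'}|\le Ch^2e^{-ch|i-i'|}.
\end{equation}
For $|i-i'|=1$ the last bound uses $K'(0)=0$. The flat top gives $k''_{ii}=0$, and $k(t,t)=w$ on the bins $2,\dots,M-1$.

\emph{Step 2: the drift.} Let $dL=\sigma^ndB$ and $\Psi(t):=\int k(t,s)dL_s+\sum_ik_i'(t)\bar\eps_i$. By \eqref{Kbounds},
$\|\Psi(t)\|_{L^2}\le Cr$. The drift contributes $2\int_I(b^n_t)^\top\Psi(t)dt+\OOO(|I|n^{-1/2})$ to \eqref{Quad}.

Let $b_I$ and $\sigma_I$ be the averages of $b$ and $\sigma$ over the preceding cell, and zero on the first cell. As functions of time,
$b^n-b_I$ and $\sigma^n-\sigma_I$ tend to zero boundedly in measure. Replacing $b^n$ by $b_I$ therefore costs $o(r)$ in total. The terms
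$b_I^\top\int_I\Psi(t)dt$ are martingale differences with variance at most $C|I|/n$, by \eqref{Kbounds}. So the drift is negligible.

\emph{Step 3: the martingale.} Without drift, It\^o's formula shows that \eqref{Quad} equals
\[\int_I\tr\big(w\sigma^n_t(\sigma^n_t)^\top\big)dt+\OOO(n^{-1/2})+\zeta_I,\]
where
\[\zeta_I:=2\int dL_t^\top\int_{s<t}k(t,s)dL_s+2\sum_i\int dL_t^\top k_i'(t)\bar\eps_i
+2\sum_{i'<i}\bar\eps_i^\top k''_{ii'}\bar\eps_{i'}\]
is conditionally centred. Two applications of the BDG and Minkowski inequalities to each term, with \eqref{Kbounds} and
$M=|I|\sqrt n/h$, give $\|\zeta_I\|_{L^4}^2\le C|I|n^{-1/2}$.

The arguments so far also apply to the weights $a_i=w\one\{|i|\le1\}$, with $Ch^{-2}$ in place of $C$ in \eqref{Kbounds}. Before truncation,
the pilot thus differs from the average of $\sigma^n(\sigma^n)^\top$ over the preceding cell by $\OOO(h^{-3}|I|^{-1/2}n^{-1/4})$ in $L^1$.
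Consequently $\hat\Sigma_I\to\Sigma^o$ in $dt\otimes\PP$-measure.

Let $\bar\zeta_I$ be $\zeta_I$ with $\sigma_IdB$ in place of $dL$. It\^o's isometry, H\"older's inequality and \eqref{Kbounds} give
\[\E|\zeta_I-\bar\zeta_I|^2\le Cn^{-1/2}\int_I\|\sigma^n_t-\sigma_I\|_{L^4}^2dt,\]
so that $\sum_I(\zeta_I-\bar\zeta_I)=o_\PP(r)$. We apply Lemma~\ref{LemCLT} to $r^{-1}\bar\zeta_I$. These variables are conditionally
uncorrelated with the increments of $B$, and their fourth moments sum to $\OOO(|I|)$. The three terms of $\bar\zeta_I$ are conditionally
uncorrelated. With $\Sigma_I:=\sigma_I\sigma_I^\top$, the conditional variance of $\bar\zeta_I$ is therefore
\[2\iint\tr(k\Sigma_Ik^\top\Sigma_I)\,ds\,dt+4\sum_i\int\tr\big((k_i')^\top\Sigma_Ik_i'v_i\big)dt
+2\sum_{i,i'}\tr(k''_{ii'}v_{i'}k''_{ii'}v_i).\]

Away from the first and last bin of the cell, and for $|i-i'|\ge2$, we have up to uniform errors $\OOO(h)$
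\[k(t,s)=K(\sqrt n(t-s)),\qquad h^{-1}k_i'(t)=K'(\sqrt n(t-t_i)),\qquad h^{-2}k''_{ii'}=-K''(h(i-i')).\]
For fixed $u$, the matrix $h\sqrt n\,v_i$ of the bin containing $t+u/\sqrt n$ tends to $\Xi^2(t)$ in measure, by Lemma~\ref{LemBins} and the
continuity of translations in $L^1$. Write the sums over bins as integrals, substitute $s=t+u/\sqrt n$, and use \eqref{Kbounds} for
domination. The conditional variances of $r^{-1}\bar\zeta_I$ then sum, in the limit in probability, to
\[\int_0^1\!\int_\R\tr\Big(2(K\Sigma_t^o)^2+4K'\Sigma^o_tK'\Xi^2(t)+2(K''\Xi^2(t))^2\Big)du\,dt,
\qquad K=K(u;\Sigma_t^o,\Xi(t)).\]
The Fourier transform of $K$ is $\frac12C^{-1}H_wC^{-1}$. By Plancherel's theorem and \eqref{Spectral}, the inner integral equals
\[\frac1{4\pi}\int_\R\tr\big((C(\omega)^{-1}H_w)^2\big)d\omega=\tr(wH_w)
=\tfrac14\vc(w)^\top\III_\Sigma^{-1}(t)\ZZZ\vc(w).\]
This is the asserted covariance.
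\end{proof}

\end{document}
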